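\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{subsection}

\begin{document}

\title[A short proof of the $G_2$ counterexamples]{A Short Proof of the $G_2$ Counterexamples to the Tilting and $(p,r)$-Filtration Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendel, Nakano, Pillen and Sobaje showed that, for the group of type $G_2$ in characteristic $2$, the tilting module $T(2,2)$ decomposes over the first Frobenius kernel and the induced module $\nabla(2,1)$ has no good $2$-filtration. In this paper both results are deduced from a single homomorphism $\St\otimes L(1,0)\to\nabla(2,0)$. Apart from general theory, the only input is the structure of the Weyl modules of dimensions $7$ and $14$. No extension groups between simple modules for the Frobenius kernel are needed.
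\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with first Frobenius kernel $G_1$. The problem of extending the projective indecomposable $G_1$-modules to $G$ goes back to Humphreys and Verma \cite{HV}. Donkin's Tilting Module Conjecture \cite{Don} predicts that certain tilting modules provide the extensions. This is true when $p\geq 2h-4$, where $h$ is the Coxeter number \cite{BNPS3}. A related question of Jantzen \cite{J80} asks whether induced modules have good $p$-filtrations. In 2019, Bendel, Nakano, Pillen and Sobaje \cite{BNPS1} found that both statements fail in type $G_2$ for $p=2$.

\subsection{} The purpose of this paper is to give a simpler proof of their results \cite[Theorems 3.5.1 and 4.1.1]{BNPS1}. For $G$ of type $G_2$ and $p=2$, we show that
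\begin{itemize}
\item[(1.2.1)] $\nabla(2,1)$ has no good $2$-filtration, although $\St\otimes\nabla(2,1)$ has a good filtration (Theorem~\ref{T:filtration});
\item[(1.2.2)] $T(2,2)$ is decomposable over $G_1$, so that the Tilting Module Conjecture fails (Theorem~\ref{T:tilting}).
\end{itemize}

The tilting module $P=\St\otimes L(1,0)$ has $\Delta(2,0)$ as a Weyl factor, so it maps nontrivially to $\nabla(2,0)$. The image has socle $L(2,0)$ and head $L(0,1)$, and comparing weights shows that there is nothing in between. If $Q$ is a $G$-module that restricts to the projective cover of $k$ over $G_1$, then this quotient of $P$ forces $\Ext^1_G(Q,P)\neq0$. Hence $Q$ is not tilting. The same quotient rules out a good $2$-filtration of $\nabla(2,1)$.

\subsection{Earlier proofs} The argument in \cite{BNPS1} uses the dimensions of the projective indecomposable $G_1$-modules, the decomposition of $\St\otimes\St$, and three $\Ext^1_{G_1}$-groups calculated by Jantzen \cite{J91} and by Dowd and Sin \cite{DS}. The same authors later disproved the Tilting Module Conjecture more quickly in \cite[Section 3.2]{BNPS2}, which is the work closest to ours. That proof rests on two results. One is Jantzen's calculation $\Ext^1_{G_1}(k,L(0,1))\cong\nabla(1,0)^{(1)}$. The other is a theorem of Kildetoft and Nakano \cite{KN}, by which the conjecture makes $\Hom_{G_1}(Q_1(\la),Q_1(\mu))$ the Frobenius twist of a tilting module. Doty \cite{Doty} gave a proof by computer calculation of maximal vectors. Donkin and Geranios \cite{DG} have since constructed a non-tilting lift of $Q_1(0,0)$, and their analysis of $\nabla(2,1)$ again starts from \cite{DS,J91}. None of these calculations, nor the theorem from \cite{KN}, is used below.

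Several ingredients are borrowed. The length two module $M$, and the idea of playing $L(1,0)\neq\nabla(1,0)$ against a bound on weights, come from \cite{BNPS1}. The dual of $M$ was found by computer as a quotient of $\Delta(2,0)$ in \cite[Appendix A]{Doty}. The properties of $P$ in Proposition~\ref{P:P} are known (cf.\ \cite[Section 3.3]{BNPS1}, \cite[Section 2]{DG}), and we prove them directly. Formula \eqref{E:LHS} is applied to lifts of projective modules in \cite[Section 4.3]{BNPS4}. What is new here is the way $M$ is obtained (Propositions~\ref{P:M} and~\ref{P:descent}) and the use of the vanishing of $\Ext^2$ in Theorem~\ref{T:tilting}.

\section{Preliminaries}

\subsection{Notation} Our general reference is \cite{rags}, and all modules are finite-dimensional. Let $B$ be the Borel subgroup of negative roots, $X_+$ the set of dominant weights, and $X_1$ the set of restricted weights. For $\la\in X_+$, write $L(\la)$, $\nabla(\la)=\ind_B^G\la$, $\Delta(\la)$ and $T(\la)$ for the simple, induced, Weyl and indecomposable tilting modules. For $\la\in X_1$, let $Q_1(\la)$ be the projective cover of $L(\la)$ over $G_1$. The Steinberg module $\St=L((p-1)\rho)=\nabla((p-1)\rho)$ is simple and projective over $G_1$. The Frobenius twist of $Y$ is $Y^{(1)}$.

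An expression $\la=\la_0+p\la_1$ always means that $\la_0\in X_1$ and $\la_1\in X_+$. A filtration is a \emph{good filtration}, a \emph{Weyl filtration} or a \emph{good $p$-filtration} if its factors have the form $\nabla(\la)$, $\Delta(\la)$ or $L(\la_0)\otimes\nabla(\la_1)^{(1)}$, respectively.

\subsection{The Conjectures} The first two statements below are due to Donkin and the third to Jantzen. Each has a version for the $r$th Frobenius kernel, but the case $r=1$ is the one to be disproved. Here $w_0$ is the longest element of the Weyl group.

\begin{conjecture}\label{C:tilting}
If $\la\in X_1$, then $T(2(p-1)\rho+w_0\la)$ restricts to $Q_1(\la)$ over $G_1$.
\end{conjecture}

\begin{conjecture}\label{C:filtration}
The $G$-modules $Y$ with a good $p$-filtration are exactly those for which $\St\otimes Y$ has a good filtration.
\end{conjecture}

\begin{quest}\label{Q:Jantzen}
Does every induced module have a good $p$-filtration?
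\end{quest}

\subsection{Standard facts} We use the following general results from \cite{rags}.
\begin{itemize}
\item[(F1)] The $L(\la_0)$, $\la_0\in X_1$, are the distinct simple $G_1$-modules, and $L(\la_0+p\la_1)\cong L(\la_0)\otimes L(\la_1)^{(1)}$ (II.3.15, II.3.17).
\item[(F2)] If $\mu$ is dominant, then $R^i\ind_B^G\mu=0$ for $i>0$. If $\langle\mu,\alpha^\vee\rangle=-1$ for a simple root $\alpha$, then $R^i\ind_B^G\mu=0$ for all $i$ (II.4.5, II.5.4).
\item[(F3)] $\Ext^i_G(\Delta(\la),\nabla(\mu))$ is $k$ if $i=0$ and $\la=\mu$, and is zero otherwise (II.4.13).
\item[(F4)] A tensor product of modules with good filtrations has a good filtration, and $\nabla(\la+\mu)$ is a quotient of $\nabla(\la)\otimes\nabla(\mu)$ for $\la,\mu\in X_+$ (II.4.21, II.14.20).
\item[(F5)] $T(2(p-1)\rho)$ is projective over $G_1$ and has $Q_1(0)$ as a $G_1$-summand (II.E.8, II.E.9; see also II.11.6).
\end{itemize}

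If a $G$-module $Q$ is projective over $G_1$, then the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{rags} collapses. By (F1) it gives
\begin{equation}\label{E:LHS}
\Ext^i_G(Q,L(\la_0+p\la_1))\cong H^i\bigl(G/G_1,\Hom_{G_1}(Q,L(\la_0))\otimes L(\la_1)^{(1)}\bigr).
\end{equation}
Every one-dimensional $G$-module is trivial. So if $Q|_{G_1}\cong Q_1(\sigma)$, then
\begin{equation}\label{E:lift}
\Ext^i_G(Q,L(\la_0+p\la_1))\cong
\begin{cases}
H^i(G,L(\la_1)) & \text{if } \la_0=\sigma,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\section{Induced modules and good $2$-filtrations for $G_2$}

\subsection{Small weights} From now on $G$ has type $G_2$ and $p=2$. Write $(a,b)$ for $a\varpi_1+b\varpi_2$, where $\alpha_1$ is the short simple root. Then $\rho=(1,1)$ and $\dim\St=64$. Since $w_0=-1$, simple modules are self-dual and $\nabla(\la)^*\cong\Delta(\la)$.

We need two familiar facts (see, for example, \cite{L}). The adjoint module $L(0,1)=\nabla(0,1)=\Delta(0,1)$ has dimension $14$. The module $V=L(1,0)$ has dimension $6$, its weights are the short roots $\pm(1,0)$, $\pm(-1,1)$, $\pm(2,-1)$, and there is a non-split sequence
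\begin{equation}\label{E:seven}
0\to V\to\nabla(1,0)\to k\to0.
\end{equation}

Let $\Sigma$ consist of the three weights $(0,0)<(1,0)<(0,1)$. The coefficient of $\alpha_1$ in $(a,b)$ is $2a+3b$, so $\Sigma$ is the set of dominant weights for which this coefficient is at most $3$. It follows that
\begin{equation}\label{E:bound}
\mu\in X_+,\ \mu<(2,0)\ \Rightarrow\ \mu\in\Sigma,
\qquad\quad
\la_0+2\la_1\leq(2,1)\ \Rightarrow\ \la_1\in\Sigma.
\end{equation}

\begin{lemma}\label{L:small}
One has $H^1(G,V)\cong k$. For $\mu\in\Sigma$, one has $H^2(G,L(\mu))=0$, and $V$ is not a quotient of $\nabla(\mu)$.
\end{lemma}

\begin{proof}
By (F3), induced modules have no higher cohomology. The modules $\nabla(0,0)$ and $\nabla(0,1)$ are simple, which settles those two weights. The non-split sequence \eqref{E:seven} shows that $V$ is not a quotient of $\nabla(1,0)$, and that $H^{i+1}(G,V)\cong H^i(G,k)$ for all $i\geq0$.
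\end{proof}

\subsection{A quotient of $\St\otimes L(1,0)$} Set $P=\St\otimes V$. Adding $\rho$ to the six weights of $V$ gives $(-1,2)$ and the five dominant weights
$$\Lambda=\{(2,1),\ (0,2),\ (3,0),\ (2,0),\ (0,1)\}.$$

\begin{prop}\label{P:P}
The module $P$ has the following properties.
\begin{itemize}
\item[(a)] There is a good filtration $0=P_0\subset\dots\subset P_5=P$ whose factors are the $\nabla(\la)$ with $\la\in\Lambda$, and $P/P_4\cong\nabla(2,1)$.
\item[(b)] $\Hom_G(P,\nabla(\la))\neq0$ if and only if $\la\in\Lambda$.
\item[(c)] $P$ has simple head $L(0,1)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By the tensor identity, $P\cong\ind_B^G(\rho\otimes V)$. Take a $B$-composition series of $V$ with the highest weight on top, and apply (F2).

(b) Since $P$ is self-dual, it has a Weyl filtration with factors $\Delta(\la)$, $\la\in\Lambda$. Now use (F3).

(c) By (b), the head of $P$ is a direct sum of modules $L(\la)$ with $\la\in\Lambda$. Over $G_1$ it is therefore a direct sum of copies of $k$, $V$ and $L(0,1)$. If $L$ is one of these three modules, then
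$$\dim\Hom_{G_1}(P,L)=\dim\Hom_{G_1}(\St,V\otimes L)\leq\frac{6\dim L}{64},$$
because $\St$ is simple over $G_1$. The bound is less than $1$ for $k$ and $V$, and less than $2$ for $L(0,1)$. So the head is a single copy of $L(0,1)$.
\end{proof}

By (b) there is a nonzero homomorphism $\phi\colon P\to\nabla(2,0)$. Let $M$ be its image and $R$ its kernel.

\begin{prop}\label{P:M}
The only nonzero proper submodule of $M$ is $L(2,0)\cong V^{(1)}$, and $M/L(2,0)\cong L(0,1)$.
\end{prop}

\begin{proof}
As a nonzero submodule of $\nabla(2,0)$, the module $M$ has socle $L(2,0)$. As a quotient of $P$, it has head $L(0,1)$. So $M/L(2,0)$ is nonzero and has head $L(0,1)$, and is thus generated by a vector of weight $(0,1)$. The composition factors of $\nabla(2,0)/L(2,0)$ have highest weights in $\Sigma$ by \eqref{E:bound}, so this generator is a highest weight vector. Hence $M/L(2,0)$ is a quotient of $\Delta(0,1)$, which is simple.
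\end{proof}

The proof of Theorem~\ref{T:tilting} can be read at this point; it does not use the rest of this section.

\subsection{} To reach the module $\nabla(2,1)$, we check that $\phi$ vanishes on $P_4$.

\begin{prop}\label{P:descent}
The module $M$ is a quotient of $\nabla(2,1)$.
\end{prop}

\begin{proof}
Suppose that $\phi(P_4)\neq0$, and let $i\leq4$ be minimal with $\phi(P_i)\neq0$. Since $P$ has a unique maximal submodule, $P_i+R\neq P$. Therefore $\phi(P_i)\neq M$, and so $\phi(P_i)=V^{(1)}$. This makes $V^{(1)}$ a quotient of $\nabla(\la)$ for some $\la\in\Lambda$ other than $(2,1)$. We exclude each possibility.
\begin{itemize}
\item The module $\nabla(0,1)$ is simple and not isomorphic to $V^{(1)}$.
\item A surjection $\nabla(2,0)\to V^{(1)}$ would be nonzero on the highest weight space. It would then be injective on the socle, and hence injective. This is impossible because $M\subseteq\nabla(2,0)$.
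\item By (F4), $\nabla(0,2)$ is a quotient of $L(0,1)\otimes L(0,1)$. By (F1),
$$\Hom_G(L(0,1)\otimes L(0,1),V^{(1)})\cong\Hom_G(L(0,1),L(2,1))=0.$$
\item By (F4), $\nabla(3,0)$ is a quotient of $\nabla(2,0)\otimes\nabla(1,0)$, and
$$\Hom_G(\nabla(2,0)\otimes\nabla(1,0),V^{(1)})\cong\Hom_G(\nabla(2,0),\Delta(1,0)\otimes V^{(1)}).$$
The composition factors of $\Delta(1,0)\otimes V^{(1)}$ are $L(3,0)$ and $V^{(1)}$. Neither is a quotient of $\nabla(2,0)$, the first by weights and the second as shown above. So this space is zero.\qedhere
\end{itemize}
\end{proof}

\subsection{} By (F4), $\St\otimes\nabla(2,1)$ has a good filtration. The next theorem therefore disproves Conjecture~\ref{C:filtration} and gives a negative answer to Question~\ref{Q:Jantzen}.

\begin{theorem}\label{T:filtration}
Neither $\nabla(2,1)$ nor $M$ has a good $2$-filtration.
\end{theorem}

\begin{proof}
Both modules map onto $M$ and have all their weights $\leq(2,1)$. Suppose that one of them has a good $2$-filtration, and let $N\subseteq M$ be the image of the first term whose image is nonzero. Then $N$ is a quotient of a factor $L(\la_0)\otimes\nabla(\la_1)^{(1)}$, where $\la_1\in\Sigma$ by \eqref{E:bound}. By (F1), all composition factors of $N$ have highest weights with restricted part $\la_0$. Since $(2,0)$ and $(0,1)$ have different restricted parts, $N\neq M$. Thus $N=V^{(1)}$ and $\la_0=0$. But then $V$ is a quotient of $\nabla(\la_1)$, contrary to Lemma~\ref{L:small}.
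\end{proof}

\section{Failure of the Tilting Module Conjecture}

\subsection{} We now apply $\Ext_G$ to the sequence $0\to R\to P\to M\to0$.

\begin{theorem}\label{T:tilting}
Let $G$ be of type $G_2$ and $p=2$. No $G$-module with a Weyl filtration restricts to $Q_1(0,0)$ over $G_1$. In particular, $T(2,2)$ is decomposable over $G_1$, and Conjecture~\ref{C:tilting} is false.
\end{theorem}

\begin{proof}
Suppose that $Q$ is such a module, and consider the exact sequence
$$\Ext^1_G(Q,P)\to\Ext^1_G(Q,M)\to\Ext^2_G(Q,R).$$
The first term is zero by (F3), since $P$ has a good filtration. Every composition factor $L(\la_0+2\la_1)$ of $R$ has $\la_1\in\Sigma$ by \eqref{E:bound}. So the last term is zero by \eqref{E:lift} and Lemma~\ref{L:small}. Hence $\Ext^1_G(Q,M)=0$.

On the other hand, \eqref{E:lift} gives $\Ext^i_G(Q,L(0,1))=0$ for all $i$. By Proposition~\ref{P:M} and \eqref{E:lift},
$$\Ext^1_G(Q,M)\cong\Ext^1_G(Q,V^{(1)})\cong H^1(G,V)\cong k,$$
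a contradiction. Thus $T(2,2)|_{G_1}\not\cong Q_1(0,0)$, and by (F5) $Q_1(0,0)$ is a proper $G_1$-summand of $T(2,2)$.
\end{proof}

\subsection{Two refinements} The proofs of (1.2.1) and (1.2.2) are now complete. The same argument also recovers the supplementary results of \cite[Sections 3.7 and 4.2]{BNPS1}: the module $M$ is itself a counterexample to Conjecture~\ref{C:filtration}, and $L(0,1)$ lies in the socle of $T(2,2)$.

\begin{prop}\label{P:refine}
The following hold.
\begin{itemize}
\item[(a)] $\St\otimes M$ has a good filtration.
\item[(b)] $L(0,1)$ is both a quotient and a submodule of $T(2,2)$.
\end{itemize}
\end{prop}

\begin{proof}
The module $S=\St\otimes\St$ is tilting by (F4), so $\Ext^1_G(S,P)=0$. Any composition factor of $\St\otimes R$ of the form $L(\rho+2\la_1)$ has $2\la_1\leq(2,1)$, so $\la_1\in\Sigma$. Applying \eqref{E:lift} with $Q=\St$, together with Lemma~\ref{L:small}, gives $\Ext^2_G(S,R)\cong\Ext^2_G(\St,\St\otimes R)=0$. As before, it follows that
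\begin{equation}\label{E:SM}
\Ext^1_G(\St,\St\otimes M)\cong\Ext^1_G(S,M)=0.
\end{equation}

(a) By \cite[II.4.16]{rags}, it suffices to show that $\Ext^1_G(\Delta(\mu),\St\otimes M)=0$ for all $\mu\in X_+$. For $\mu=\rho$ this is \eqref{E:SM}. Let $\mu\neq\rho$. The module $\St\otimes L(0,1)$ has a good filtration by (F4). Since $\St\otimes\nabla(1,0)^{(1)}\cong\nabla(3,1)$ by \cite[II.3.19]{rags}, the module $\St\otimes V^{(1)}$ is the kernel of a surjection $\nabla(3,1)\to\nabla(\rho)$. By (F3), $\Ext^1_G(\Delta(\mu),-)$ vanishes on both of these modules, and therefore on $\St\otimes M$.

(b) The module $T(2,2)$ is a summand of $S$. By \eqref{E:SM}, the connecting map
$$\Hom_G(T(2,2),L(0,1))\to\Ext^1_G(T(2,2),V^{(1)})$$
is onto. The space $\Hom_{G_1}(T(2,2),k)$ is nonzero by (F5) and is a summand of $\Hom_{G_1}(S,k)\cong k$. So \eqref{E:LHS} identifies the target of the connecting map with $H^1(G,V)\neq0$. Hence $L(0,1)$ is a quotient of $T(2,2)$, and by self-duality it is also a submodule.
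\end{proof}

\end{document}
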